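\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\NP}{{\sf NP}}
\newcommand{\Wone}{{\sf W[1]}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\it #2}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{.95\textwidth}{\textsc{#1}\\[2pt]
\begin{tabular}{rp{.76\textwidth}}\textit{Instance:}&#2\\ \textit{Question:}&#3\end{tabular}}}\end{center}}

\title{Graph Square Roots Close to a Sparse Class:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central question about graph square roots is when a sparse root can be found efficiently. For every hereditary class $\cF$ that excludes some complete bipartite subgraph, we determine the complexity of deciding whether a graph has a square root within $k$ vertex deletions of $\cF$. The answer depends on one invariant of $\cF$, which we call its level. The problem is fixed-parameter tractable at level~$0$, polynomial-time solvable for each $k$ but \Wone-hard at level~$1$, and \NP-hard for all large $k$ otherwise. For every subgraph-closed class we also classify the task of finding an arbitrary square root when a root close to $\cF$ is promised. Here hardness begins at level~$3$. In particular, it is \NP-hard to distinguish graphs having a root that is a linear forest plus five vertices from graphs having no root at all. These results answer questions of Golovach, Lima and Papadopoulos and strengthen a theorem of Dvo\v{r}\'ak, Lahiri and Moore.
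\end{abstract}

\section{Introduction}

The \emph{square} $H^2$ of a graph $H$ is obtained by joining all pairs of vertices at distance~$2$, and $H$ is a \emph{square root}, or simply a \emph{root}, of $H^2$. The study of these notions goes back to the 1960s~\cite{Mu67,RH60}. Motwani and Sudan~\cite{MS94} showed that {\sc Square Root}, the problem of recognizing squares, is \NP-complete.

Much of the later work concerns {\sc $\cH$-Square Root}, where the root has to lie in a prescribed class $\cH$. This problem is \NP-complete for split graphs and for chordal graphs~\cite{LC04}. Polynomial-time algorithms are known for trees~\cite{LS95}, bipartite graphs~\cite{La06}, graphs of girth at least~$6$~\cite{FLLT12} and cactus graphs~\cite{GKPS18}, among others. Golovach, Heggernes, Kratsch, Lima and Paulusma~\cite{GHKLP19} added outerplanar graphs and graphs of pathwidth at most~$2$ to this list. They asked whether all sparse classes are tractable, and singled out classes of bounded pathwidth and planar graphs.

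Two subsequent papers consider the class $\cF+kv$ of graphs that can be turned into a member of $\cF$ by deleting at most $k$ vertices. Golovach, Lima and Papadopoulos~\cite{GLP} gave an algorithm that is fixed-parameter tractable in $k$ when $\cF$ consists of the graphs of maximum degree at most~$1$. They asked about linear forests (disjoint unions of paths), forests and cluster graphs. For forests, the version with $k$ edge deletions is fixed-parameter tractable~\cite{CCGKP16}. Dvo\v{r}\'ak, Lahiri and Moore~\cite{DLM} showed that sparsity alone is not enough: the problem is \NP-hard when $\cF$ is the class of planar graphs and $k=6$. Their proof applies even if the input is promised to have either such a root or no root. A wide range of classes lies between matchings and planar graphs, and we address the following question.

\medskip\noindent
{\it For which sparse classes $\cF$ can square roots close to $\cF$ be found efficiently?}

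\subsection*{Our Results}

We answer this question for all sparse hereditary classes. A class is \emph{hereditary} if it is closed under vertex deletion. It is \emph{sparse} if, for some $t$, none of its members has $K_{t,t}$ as a subgraph. This covers all proper minor-closed classes, all classes of bounded degeneracy and all nowhere dense classes. For a fixed class $\cF$ we consider the following problem, with parameter~$k$.

\problemdef{Distance-$k$-to-$\cF$ Square Root}{a graph $G$ and an integer $k\ge 0$.}{does $G$ have a square root in $\cF+kv$?}

An \emph{$(m,N)$-system} in a graph is a family of $N$ disjoint connected subgraphs, each containing $N$ disjoint paths on $m$ vertices. The \emph{level} of $\cF$ is the supremum of all $m\ge1$ such that, for every $N$, some member of $\cF$ has an $(m,N)$-system. It is $0$ if there is no such $m$. For example, graphs with components of bounded size have level~$0$, star forests have level~$1$, and star forests with every edge subdivided $m-1$ times have level~$m$. Linear forests have infinite level.

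\begin{theorem}\label{t-main}
Let $\cF$ be a sparse hereditary class. Then {\sc Distance-$k$-to-$\cF$ Square Root} is
\begin{itemize}
\item[(i)] fixed-parameter tractable if $\cF$ has level $0$;
\item[(ii)] polynomial-time solvable for every fixed $k$, but \Wone-hard, if $\cF$ has level $1$;
\item[(iii)] \NP-hard for every sufficiently large fixed $k$ if $\cF$ has level at least $2$.
\end{itemize}
\end{theorem}

One may hope that the existence of a sparse root at least helps in finding \emph{some} root. We classify this task as well. Its threshold is exactly one level higher.

\begin{theorem}\label{t-promise}
There is a constant $k_0$ such that the following holds for every class $\cF$ closed under taking subgraphs.
\begin{itemize}
\item[(i)] If $\cF$ has level at most $2$, then for every fixed $k$ one can compute in polynomial time a square root of any given graph that has a root in $\cF+kv$.
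\item[(ii)] If $\cF$ has level at least $3$, then it is \NP-hard to distinguish graphs with a root in $\cF+k_0v$ from graphs with no square root.
\end{itemize}
\end{theorem}

For linear forests, five deletions suffice in Theorem~\ref{t-promise}(ii); see Theorem~\ref{t-paths}. Thus ``planar plus six vertices'' in~\cite{DLM} can be replaced by ``linear forest plus five vertices''. This settles the questions of~\cite{GLP} on forests and linear forests. It also shows that {\sc $\cH$-Square Root} is \NP-hard for \emph{every} class $\cH$ that contains these graphs, which have pathwidth at most~$6$. So the pathwidth question of~\cite{GHKLP19} has a negative answer unless ${\sf P}=\NP$, even if the algorithm may return a root of arbitrary width. By Theorem~\ref{t-promise}(ii), the same is true for bounded treedepth.

For comparison, a result of Dreier, Gajarsk\'y and Pilipczuk~\cite{DGP} implies that, given the square of a graph from a class of bounded expansion, one can efficiently compute a sparse coloured graph from which the square is recovered by some first-order interpretation. Our results show that one cannot insist on this interpretation being the square.

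Section~\ref{s-approach} gives a description of square roots that underlies all our proofs. Section~\ref{s-alg} contains the algorithms. Sections~\ref{s-paths} and~\ref{s-finite} contain the hardness results for infinite and finite level, respectively. Theorems~\ref{t-main} and~\ref{t-promise} follow by combining the main results of these three sections.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, and graph classes are nonempty. We write $V_G$ and $E_G$ for the vertex and edge sets of $G$, and $N_G(v)$ for the set of neighbours of $v$. The path on $m$ vertices is $P_m$. Subgraphs need not be induced, and ``disjoint'' means vertex-disjoint. We put $[d]=\{1,\dots,d\}$. It is \emph{\NP-hard to distinguish} two disjoint sets of instances if some \NP-complete problem has a polynomial-time reduction that sends yes-instances to the first set and no-instances to the second.

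\subsection{Levels and Long Paths}

A path on $mN^2$ vertices has an $(m,N)$-system. Hence a class has finite level if and only if the paths in its members have bounded length. Such a class is sparse and has bounded treewidth.

\begin{lemma}\label{l-structure}
Let $\cF$ have level at most $\ell<\infty$. There is a constant $c\ge1$ such that, for all $k$, every $H\in\cF+kv$ has a set $K$ of at most $k+c$ vertices with the following property. Every component $C$ of $H-K$ has a set $X_C$ of at most $c$ vertices such that $C-X_C$ contains no $P_{\ell+1}$.
\end{lemma}

\begin{proof}
It suffices to treat $k=0$. Put $m=\ell+1$ and choose $N$ such that no member of $\cF$ has an $(m,N)$-system. Call a connected graph \emph{rich} if it contains $N$ disjoint copies of $P_m$. Every rich graph has a rich subgraph on at most $mN^2$ vertices. Indeed, if it contains $P_{mN}$, we take this path. Otherwise we join one of the $N$ copies to each of the others by a path, which has fewer than $mN$ vertices.

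Let $K$ be the set of vertices covered by a maximal family of disjoint rich subgraphs of $H$ on at most $mN^2$ vertices each. The family has fewer than $N$ members, and no component $C$ of $H-K$ is rich. Let $X_C$ be the set covered by a maximal family of disjoint copies of $P_m$ in $C$. The lemma follows with $c=mN^3$.
\end{proof}

Thus the components of $H-K$ have bounded size at level~$0$ and a bounded vertex cover at level~$1$. At level~$2$, each $C-X_C$ has maximum degree at most~$1$. For infinite level we use a theorem of Galvin, Rival and Sands.

\begin{lemma}[\cite{GRS82}]\label{l-grs}
For all $s$ and $t$, every graph with a sufficiently long path contains $P_s$ as an induced subgraph or $K_{t,t}$ as a subgraph.
\end{lemma}

\subsection{Logic and Clique-Width}

By MSO we mean monadic second-order logic with quantification over vertices and vertex sets. Vertices may carry labels from a fixed finite set. See~\cite{CE12} for MSO and for clique-width expressions.

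\begin{lemma}\label{l-definable}
If $\cF$ is hereditary and has finite level, then $\cF+kv$ is defined by an MSO sentence computable from $k$.
\end{lemma}

\begin{proof}
Suppose that no member of $\cF$ contains $P_D$. Then no minimal forbidden induced subgraph of $\cF$ contains $P_{2D}$. Ding~\cite{Di92} proved that the graphs with no $P_{2D}$ subgraph are well-quasi-ordered by the induced subgraph relation. So $\cF$ has finitely many minimal forbidden induced subgraphs, and the lemma follows.
\end{proof}

Fix a quantifier rank. Two labelled graphs have the same \emph{type} if they satisfy the same MSO sentences of at most this rank. There are finitely many types, and each is defined by a sentence. The type of a disjoint union is determined by the types of its two parts. The types therefore form a finite commutative monoid, which is computable and which we write additively; see~\cite{Ma04}.

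Squares of graphs of bounded clique-width, and in particular of bounded treewidth, have bounded clique-width, with computable bounds~\cite{CE12,ST07}. In time $f(w)n^{O(1)}$ one can either conclude that an $n$-vertex graph has clique-width greater than $w$, or find an expression for it whose width is bounded by a computable function of $w$~\cite{OS06}. Here and below, $f$ stands for a computable function.

\begin{lemma}[\cite{CD16,CMR00}]\label{l-mso}
Let $\varphi(X_1,\dots,X_d)$ be an MSO formula, and let an $n$-vertex graph be given with an expression of width $w$.
\begin{itemize}
\item[(i)] In time $f(w,\varphi)n^{O(1)}$ one can find a satisfying assignment or decide that there is none.
\item[(ii)] For fixed $w$ and $\varphi$, one can list in polynomial time all vectors $(|X_1|,\dots,|X_d|)$ of satisfying assignments, together with one assignment for each vector.
\end{itemize}
\end{lemma}

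For (ii), one runs the tree automaton for $\varphi$ on the expression and stores, at every node, one partial assignment for each attainable pair of a state and a vector.

\section{General Approach}\label{s-approach}

We split the vertices of a graph $G$ into a small set $K$ of \emph{hubs} and a set $W$. A root of $G$ is then the union of a graph $F$ on $W$ and a graph $B$ formed by the edges with an end in $K$. Accordingly, a \emph{frame} of $G$ is a graph $B$ on $V_G=K\cup W$ such that $W$ is independent in $B$, the graph $B^2$ is a subgraph of $G$, and $B^2[K]=G[K]$. Every root and every choice of $K$ give a frame.

For $v\in W$, let $\tau(v)=N_B(v)$. A hub $h$ is \emph{far} from $v$ if $\dist_B(v,h)\ge3$. This depends only on $h$, $\tau(v)$ and $B[K]$. Let $\sigma(v)$ be the set of hubs that are far from $v$ and adjacent to $v$ in $G$. A \emph{link} is an edge $uv$ of $G[W]$ with $\tau(u)\cap\tau(v)=\emptyset$. The links form the \emph{link graph} $\Lambda$ on $W$. Thus $\sigma$ and $\Lambda$ record the edges of $G$ that the frame does not account for.

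\begin{lemma}\label{l-frame}
Let $B$ be a frame of $G$ and let $F$ be a graph on $W$. Then $B\cup F$ is a root of $G$ if and only if the following conditions hold.
\begin{itemize}
\item[(F1)] If a hub $h$ is far from $v\in W$, then $h\in\sigma(v)$ if and only if $h\in\tau(u)$ for some $u\in N_F(v)$.
\item[(F2)] If $u,v\in W$ are distinct and $\tau(u)\cap\tau(v)=\emptyset$, then $uv$ is a link if and only if $\dist_F(u,v)\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
A path of length at most $2$ in $B\cup F$ lies in $B$, or lies in $F$, or has the form $vuh$ with $vu\in E_F$ and $h\in\tau(u)$. So the two conditions say that $(B\cup F)^2$ and $G$ have the same edges outside $B^2$.
\end{proof}

By (F2), every component of $F$ is a union of components of $\Lambda$. Finding a root is therefore a packing problem: the components of $\Lambda$ must be put into groups that fit together. At low levels, a bounded amount of information about each component decides whether a group fits. At higher levels the exact sizes of the components matter, and we can encode numerical partition problems.

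Our reductions prescribe the frame by means of the tails of Motwani and Sudan~\cite{MS94}, as was also done in~\cite{DLM,LC04}. A \emph{tail} at $h$ is a path $hxyz$ in which $x,y,z$ are new vertices.

\begin{lemma}\label{l-tails}
Let $B$ be a graph on $K\cup W$ in which $W$ is independent. For each $v\in W$, let $\sigma(v)$ be a set of hubs far from $v$. Let $\Lambda$ be a graph on $W$ whose edges $uv$ satisfy $\tau(u)\cap\tau(v)=\emptyset$. Obtain $B^+$ from $B$ by attaching at least two tails at every hub. Obtain $G$ from $(B^+)^2$ by adding the edges of $\Lambda$ and all edges $vh$ with $h\in\sigma(v)$. Then the roots of $G$ are exactly the graphs $B^+\cup F$, where $F$ is a graph on $W$ satisfying (F1) and (F2).
\end{lemma}

\begin{proof}
Let $H$ be a root and let $hxyz$ be a tail. Put $X=N_{B^+}(h)\setminus\{x\}$, which is nonempty. Then
\[N_G(z)=\{x,y\},\qquad N_G(y)=\{h,x,z\},\qquad N_G(x)=\{h,y,z\}\cup X.\]
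If $xz\in E_H$, then $N_H(x)\subseteq\{y,z\}$, and no vertex of $X$ is within distance $2$ of $x$ in $H$, a contradiction. Hence $N_H(z)=\{y\}$. The three displayed equations now give, in turn, $N_H(y)=\{x,z\}$, $N_H(x)=\{h,y\}$ and $N_H(h)=X\cup\{x\}$. So $H=B^+\cup F$ for a graph $F$ on $W$.

If we count the tail vertices as hubs, then $B^+$ is a frame of $G$, and (F1) holds trivially for these additional hubs. Now apply Lemma~\ref{l-frame}.
\end{proof}

\section{Algorithms for Level at Most 2}\label{s-alg}

In this section we prove all our positive results.

\begin{theorem}\label{t-alg}
Let $\cF$ be a hereditary class.
\begin{itemize}
\item[(i)] If $\cF$ has level $0$, then {\sc Distance-$k$-to-$\cF$ Square Root} is fixed-parameter tractable.
\item[(ii)] If $\cF$ has level at most $1$, then this problem is polynomial-time solvable for every fixed $k$.
\item[(iii)] If $\cF$ has level at most $2$ and $k$ is fixed, then one can compute in polynomial time a root of any given graph that has a root in $\cF+kv$.
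\end{itemize}
\end{theorem}

Section~\ref{s-tame} identifies the roots that we search for, and Section~\ref{s-search} describes the search.

\subsection{Structural Lemmas}\label{s-tame}

A graph $H$ is \emph{$q$-tame} if it has a set $K$ of at most $q$ vertices such that every component $C$ of $H-K$ has a colouring with colours from $[q]$, not necessarily proper, with the following property. Whether two distinct vertices of $C$ are adjacent in $H$ is determined by their colours and by whether they are adjacent in $H^2$. This dependence is a function $[q]\times[q]\times\{0,1\}\to\{0,1\}$, symmetric in its first two arguments, which we call a \emph{rule}. Different components may have different rules.

We call $H$ \emph{$q$-small} if it has a set $K$ of at most $q$ vertices such that all components of $H-K$ have at most $q$ vertices. Such a graph is $q$-tame, as we can colour each component injectively.

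\begin{lemma}\label{l-tame}
Let $\cF$ have level at most $2$. For every $k$ there is an integer $q$, computable from $k$, such that each $H\in\cF+kv$ satisfies the following.
\begin{itemize}
\item[(i)] If $\cF$ has level $0$, then $H$ is $q$-small.
\item[(ii)] If $\cF$ has level at most $1$, then $H$ is $q$-tame.
\item[(iii)] The graph $H^2$ has a $q$-tame root.
\end{itemize}
\end{lemma}

\begin{proof}
Take $K$ and the sets $X_C$ from Lemma~\ref{l-structure}. Part (i) is immediate. For (ii), give each vertex of $X_C$ its own colour, and colour the other vertices of $C$ by their neighbourhoods in $X_C$.

For (iii), consider a component $C$ and put $Y=K\cup X_C$. The edges of $C-X_C$ form a matching. Call such an edge $yz$ \emph{covered} if $y$ and $z$ have a common neighbour in $Y$; a similar distinction is made in~\cite{GLP}. Divide the covered edges into classes according to the unordered pair $\{N_H(y)\cap Y,N_H(z)\cap Y\}$.

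Let $y_1z_1,\dots,y_pz_p$ be one class, where all $y_i$ have neighbourhood $Y_1$ in $Y$ and all $z_i$ have neighbourhood $Y_2$ in $Y$. Let $U$ be the set of these $2p$ vertices. For every $i\ge2$, replace the edge $y_iz_i$ by $y_iz_1$ and $z_iy_1$. Both before and after this change, a path of length at most $2$ that uses an edge inside $U$ joins a vertex of $U$ to a vertex of $U\cup Y_1\cup Y_2$. All such pairs are within distance $2$ in both graphs, because $Y_1\cap Y_2\neq\emptyset$, every $y_i$ is adjacent to some $z_j$, and every $z_i$ is adjacent to some $y_j$. So the square does not change.

Do this for all classes and components, and call the result $H'$. Let $X'_C$ consist of $X_C$ and the vertices $y_1,z_1$ of every class in $C$. Its size is at most $c+2\cdot4^{k+2c}$. Give each vertex of $X'_C$ its own colour, and colour the other vertices of $V_C$ by their neighbourhoods in $K\cup X'_C$ in $H'$. Within $V_C$, the colours determine all adjacencies involving $X'_C$. The edges of $H'$ inside $V_C\setminus X'_C$ are exactly the uncovered edges. They form a matching, and their ends have no neighbours in $X'_C\setminus X_C$. Hence two vertices of $V_C\setminus X'_C$ are adjacent in $H'$ if and only if they are adjacent in its square and have no common neighbour in $K\cup X'_C$. The last condition depends only on their colours. Every component of $H'-K$ lies in some $V_C$, so $H'$ is $q$-tame for a suitable~$q$.
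\end{proof}

\subsection{The Algorithm}\label{s-search}

A graph can have exponentially many frames with the same hubs. We avoid enumerating them by recording only how many components of each type the link graph has. In the fixed-parameter case we combine this with integer programming over component types, a technique used for instance in~\cite{GO24,GLP}.

\begin{lemma}\label{l-search}
Let $\psi$ be an MSO sentence, and let an $n$-vertex graph $G$ be given with an expression of width $w$.
\begin{itemize}
\item[(i)] For fixed $q,w,\psi$, one can in polynomial time find a $q$-tame root of $G$ that satisfies $\psi$, or decide that there is none.
\item[(ii)] In time $f(q,w,\psi)n^{O(1)}$ one can decide whether $G$ has a $q$-small root that satisfies $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
We branch over the number of hubs, which is at most $q$, and over the graph $B[K]$, regarded as a graph on a set of hub names. Fix one branch.

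A \emph{plan} $\lambda$ assigns the hub names to distinct vertices of $G$, and gives every other vertex $v$ a set $\tau(v)$ of hub names, a colour in $[q]$ and a rule. We require that the graph $B_\lambda$ described by $B[K]$ and $\tau$ is a frame of $G$. A plan is encoded by a bounded number of vertex sets, and being a plan is expressible in MSO. Let $\Lambda_\lambda$ be its link graph, with every vertex $v$ labelled by $\tau(v)$, $\sigma(v)$, its colour and its rule.

For any graph $J$ with such labels, define a graph $J^*$ with the same vertices and labels as follows. For distinct vertices $u,v$, let $e(u,v)=1$ if $uv\in E_J$ or $\tau(u)\cap\tau(v)\ne\emptyset$, and let $e(u,v)=0$ otherwise. Make $u$ and $v$ adjacent in $J^*$ if they have the same rule and this rule returns $1$ on their colours and $e(u,v)$. Call $J$ \emph{valid} if (F1) and (F2) hold with $J$ as the link graph and $J^*$ as $F$. For a partition $\mathcal P$ of $W$, put
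\[H(\lambda,\mathcal P)=B_\lambda\cup\bigcup_{P\in\mathcal P}\Lambda_\lambda[P]^*.\]

\claim{1}{Over all branches, the $q$-tame roots of $G$ are exactly the graphs $H(\lambda,\mathcal P)$ in which every $P\in\mathcal P$ is a union of components of $\Lambda_\lambda$ and every $\Lambda_\lambda[P]$ is valid.}

\noindent
In $\Lambda_\lambda[P]$ we have $e(u,v)=1$ exactly when $uv\in E_G$. Hence a $q$-tame root $H$ has the form $H(\lambda,\mathcal P)$, where $\mathcal P$ is the partition into components of $H-K$. Conversely, a root of this form is $q$-tame, because each component of $H-K$ lies in one part and has one rule. By Lemma~\ref{l-frame}, $H(\lambda,\mathcal P)$ is a root if and only if no link joins two parts and all parts are valid. This proves Claim~1.

\medskip
Since $B[K]$ is fixed and $\tau$ is part of the labels, there is an MSO sentence $\psi'$ such that $H=H(\lambda,\mathcal P)$ satisfies $\psi$ if and only if the labelled graph $H-K$ satisfies $\psi'$. It is obtained by expanding each quantifier into finitely many cases for the hubs. Validity is a first-order property. Choose a quantifier rank large enough for both, and let $M$ be the monoid of types. The operation $J\mapsto J^*$ is defined without quantifiers, so it induces a map $\mu\mapsto\mu^*$ on $M$.

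The \emph{profile} of a plan $\lambda$ is the multiset of types of the components of $\Lambda_\lambda$. A multiset of types is \emph{good} if it can be split into groups whose sums $\mu_1,\dots,\mu_p$ are valid and for which $\mu_1^*+\dots+\mu_p^*$ satisfies $\psi'$. Claim~1 gives the following.

\claim{2}{The graph $G$ has a $q$-tame root satisfying $\psi$ if and only if, in some branch, some plan has a good profile.}

\step{Listing the profiles.} There is an MSO formula $\varphi(\lambda,(Z_\mu)_{\mu\in M})$ stating that $\lambda$ is a plan and that $Z_\mu$ consists of exactly one vertex from each component of $\Lambda_\lambda$ of type $\mu$. Indeed, the edges and labels of $\Lambda_\lambda$ are definable from $\lambda$, and the sentence defining $\mu$ can be relativized to a component. By Lemma~\ref{l-mso}(ii), we can list all profiles in polynomial time, with one plan for each.

\step{Testing a profile.} We form the groups one element at a time. A state consists of the unused multiset, the sum of the current group, and the sum of $\mu_i^*$ over the completed groups. A transition adds one element to the current group, or completes this group if its sum is valid. There are at most $(n+1)^{|M|}|M|^2$ states. A search through them decides whether the profile is good and, if so, yields the partition $\mathcal P$. This proves (i).

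\step{Small components.} For (ii), we add to the definition of validity that $J$ has at most $q$ vertices, and choose the quantifier rank accordingly. Claims~1 and~2 then hold for $q$-small roots. Using Lemma~\ref{l-mso}(i), find one plan $\lambda_0$ whose link graph $\Lambda_0$ has only components on at most $q$ vertices. If there is none, the branch has no solution.

The plan $\lambda_0$ need not have a good profile. We use it only as a description of $G$. Outside the hubs of $\lambda_0$, adjacency in $G$ is given by the function $e$ on $\Lambda_0$, and adjacency to these hubs is given by the labels. An assignment to the free variables of $\varphi$ is a second labelling of $V_G$. Branch over its values on the hubs of $\lambda_0$. As with $\psi'$, the truth of $\varphi$ now becomes an MSO property of the doubly labelled graph $\Lambda_0$. It depends only on the type of this graph in a second finite monoid~$M'$.

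We introduce two families of nonnegative integer variables.
\begin{itemize}
\item For each isomorphism class $Q$ of connected doubly labelled graphs on at most $q$ vertices, $y_Q$ counts the components of $\Lambda_0$ that become copies of $Q$ under the second labelling.
\item For each nonempty multiset $g$ of at most $q$ elements of $M$ whose sum $\mu_g$ is valid, $x_g$ counts the groups equal to $g$.
\end{itemize}
The numbers $y_Q$ come from a second labelling if and only if, for each singly labelled graph $Q_0$, their sum over the classes $Q$ extending $Q_0$ is the number of components of $\Lambda_0$ isomorphic to $Q_0$. Each $|Z_\mu|$ is an affine function of the $y_Q$. The groups use up the profile if and only if $\sum_g g(\mu)x_g=|Z_\mu|$ for all $\mu$, where $g(\mu)$ is the multiplicity of $\mu$ in $g$. All these conditions are linear equations.

It remains to ensure that $\sum_Q y_Q\cdot{\rm type}(Q)\in M'$ makes $\varphi$ true and that $\sum_g x_g\cdot\mu_g^*\in M$ satisfies $\psi'$. Put $\omega=(|M|+|M'|)!$. Every element $\mu$ of either monoid satisfies $(z+\omega)\mu=z\mu$ for $z\ge\omega$. For each variable, we branch by either fixing its value below $\omega$, or requiring it to be at least $\omega$ and fixing its residue modulo $\omega$. This determines both sums. Each branch in which both are acceptable gives an integer linear program with a bounded number of variables, which we solve by Lenstra's algorithm~\cite{Le83}. The numbers of branches and variables are bounded by computable functions of $q$ and $\psi$. This proves (ii).
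\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-alg}]
The graphs in $\cF+kv$ have treewidth $k+O(1)$, so their squares have clique-width bounded by a computable function of $k$. We can therefore reject the input or compute an expression of bounded width for it. Take $q$ from Lemma~\ref{l-tame}. For (i) and (ii), let $\psi$ define $\cF+kv$, as in Lemma~\ref{l-definable}, and apply Lemma~\ref{l-search}(ii) and Lemma~\ref{l-search}(i), respectively. For (iii), apply Lemma~\ref{l-search}(i) with a sentence that is always true.
\end{proof}

\section{Roots Close to a Linear Forest}\label{s-paths}

A class of infinite level contains all linear forests if it is closed under subgraphs. By Lemma~\ref{l-grs}, the same holds if it is sparse and hereditary. The next theorem therefore proves Theorems~\ref{t-main}(iii) and~\ref{t-promise}(ii) for infinite level.

\begin{theorem}\label{t-paths}
It is \NP-hard to distinguish graphs having a root that becomes a linear forest after the deletion of five vertices from graphs having no square root.
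\end{theorem}

\begin{proof}
We reduce from {\sc $3$-Partition}. An instance consists of positive integers $a_1,\dots,a_{3n},b$ with $\sum_j a_j=nb$ and $b/4<a_j<b/2$. The question is whether the $a_j$ can be split into $n$ groups of sum $b$, which are necessarily triples. The problem is \NP-complete for unary input~\cite{GJ79}.

\step{The construction.} We specify the data of Lemma~\ref{l-tails}. There are five pairwise nonadjacent hubs $h_i$, $i\in\mathbb Z_5$, each with two tails. So the hubs far from $v$ are those outside $\tau(v)$. The set $W$ consists of \emph{ordinary} vertices, which have colours in $\mathbb Z_5$, and $2n$ \emph{jokers}.

The ordinary vertices are divided into \emph{chains}. A chain is a sequence of vertices in which the colour increases by $2$ at each step. We write $v^+$ and $v^-$ for the successor and predecessor of $v$, when they exist. The links are the pairs $vv^+$. We take the following chains:
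\begin{itemize}
\item $n$ \emph{bins}, each with $5b$ vertices, starting with colour $2$ and ending with colour $0$;
\item for each $j\in[3n]$, an \emph{item} with $5a_j-1$ vertices, starting with colour $3$ and ending with colour~$4$.
\end{itemize}
No chain starts or ends with colour $1$. For an ordinary vertex $v$ of colour $i$, put
\[\tau(v)=\{h_i,h_{i+1}\},\qquad \sigma(v)=\{h_{i-1},h_{i+2}\},\]
with two exceptions: we omit $h_{i-1}$ from $\sigma(v)$ if $v$ is the first vertex of a bin, and we omit $h_{i+2}$ if $v$ is the last vertex of a bin. For a joker $v$, put
\[\tau(v)=\{h_1,h_2,h_4\},\qquad\sigma(v)=\{h_0,h_3\}.\]
Observe that $\tau(u)\cap\tau(v)=\emptyset$ if and only if $u$ and $v$ are ordinary and their colours differ by $\pm2$. Let $G$ be the graph given by Lemma~\ref{l-tails}.

\step{From a partition to a root.} Suppose that the instance has a solution, and assign one triple to each bin. List the vertices of the three items in order, with a joker between each two consecutive items. This list has $5b-1$ entries. If we regard jokers as having colour $1$, its colours start at $3$ and increase by $2$. Interleave the list with the bin, starting and ending with a vertex of the bin. We obtain a path along which the colour increases by $1$ at each step. Let $F$ be the disjoint union of these $n$ paths.

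Two ordinary vertices whose colours differ by $\pm2$ are within distance $2$ in $F$ exactly when they are consecutive in a chain. So (F2) holds. For (F1), an ordinary vertex of colour $i$ obtains the far hub $h_{i-1}$ from the previous vertex of its path and $h_{i+2}$ from the next one. The ends of the path are the two exceptions in the definition of $\sigma$. A joker supplies the additional hub $h_4$ to its neighbours. These have colours $0$ and $2$, and $h_4$ belongs to $\sigma$ for both. The joker obtains $h_0$ and $h_3$ from them. Thus (F1) holds, and $B^+\cup F$ is a root of $G$. Deleting the five hubs leaves a linear forest.

\step{From a root to a partition.} Now let $F$ be any graph satisfying (F1) and (F2). By (F1), an ordinary vertex of colour $i$ has no neighbour $u$ with $h_{i+3}\in\tau(u)$. So its ordinary neighbours have colours in $\{i-1,i,i+1\}$, and it can be adjacent to a joker only if $i\in\{0,2\}$. By (F2),
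\begin{equation}\label{e-succ}
\text{if $u$ has colour $i$, $v$ has colour $i+2$ and $\dist_F(u,v)\le2$, then $v=u^+$.}
\end{equation}
The ends of a link $uu^+$ are nonadjacent in $F$, so they have a common neighbour. Call any such neighbour a \emph{midpoint} of the link. If $u$ has colour $i$, then a midpoint is either ordinary of colour $i+1$ or a joker, and the latter is possible only for $i=0$. An ordinary vertex is a midpoint of at most one link: if it is a midpoint of $uu^+$ and $vv^+$, then~\eqref{e-succ} gives $v^+=u^+$.

\claim{1}{Let $w$ be an ordinary midpoint of $uu^+$. If $w^+$ exists, then $u^+$ is a midpoint of $ww^+$. If $w^-$ exists, then $u$ is a midpoint of $w^-w$.}

\noindent
Let $x$ be a midpoint of $ww^+$. If $x$ is ordinary, then $x=u^+$ by~\eqref{e-succ}. Otherwise $w$ has colour $0$ and $u^+$ has colour $1$. Then $u^+$ has a successor, and the link to it has a midpoint $y$ of colour $2$. Since $\dist_F(w,y)\le2$, we have $y=w^+$. Hence $u^+$ is adjacent to both $w$ and $w^+$.

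Similarly, an ordinary midpoint of $w^-w$ must be $u$. If $w^-w$ has a joker as a midpoint, then $w$ has colour $2$ and $u$ has colour $1$. The link $u^-u$ then exists and has a midpoint of colour $0$, which is $w^-$ by~\eqref{e-succ}. This proves Claim~1.

\claim{2}{Let $w$ be an ordinary midpoint of a link of a bin $Q$. Then the chain of $w$ is an item, and all its vertices are midpoints of links of $Q$.}

\noindent
Let the link be $uu^+$, and suppose that $w^+$ exists. By Claim~1, $u^+$ is a midpoint of $ww^+$. If $u^+$ has colour $i$, then $h_{i+2}\in\tau(w^+)$, and so $h_{i+2}\in\sigma(u^+)$ by (F1). Hence $u^+$ is not the last vertex of $Q$. A second application of Claim~1 shows that $w^+$ is a midpoint of the next link of $Q$. In the same way, if $w^-$ exists, then $u$ is not the first vertex of $Q$, and $w^-$ is a midpoint of the previous link. By induction, the vertices of the chain of $w$ are midpoints of consecutive links of $Q$. So this chain has at most $5b-1$ vertices and is not a bin. This proves Claim~2.

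\medskip
Assign an item to a bin if its vertices are midpoints of links of that bin. No item is assigned to two bins. Each bin has $b$ links that start with colour $2$, and these have $b$ distinct midpoints of colour $3$. By Claim~2, the midpoints lie in items assigned to the bin. The $j$-th item has exactly $a_j$ vertices of colour $3$. Hence the numbers assigned to each bin have sum at least $b$. As the total is $nb$, all these sums equal $b$, and we have a solution.
\end{proof}

\section{Hardness for Finite Level}\label{s-finite}

The following theorem completes the proofs of Theorems~\ref{t-main} and~\ref{t-promise}.

\begin{theorem}\label{t-finite}
Let $\cF$ be a hereditary class of finite level $m$.
\begin{itemize}
\item[(i)] If $m=1$, then {\sc Distance-$k$-to-$\cF$ Square Root} is \Wone-hard.
\item[(ii)] If $m\ge2$, then this problem is \NP-hard for every sufficiently large fixed $k$.
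\item[(iii)] If $m\ge3$ and $\cF$ is closed under subgraphs, then it is \NP-hard to distinguish graphs with a root in $\cF+k_0v$ from graphs with no root, where $k_0\ge5$ is an absolute constant.
\end{itemize}
\end{theorem}

We prepare the tools in Section~\ref{s-tools} and give the reductions in Section~\ref{s-red}.

\subsection{Structural Lemmas}\label{s-tools}

Let $L$ be a connected graph and let $\emptyset\ne A\subseteq V_L$. An \emph{$(L,A)$-flower} is obtained from a disjoint union of copies of $L$, its \emph{petals}, by adding a \emph{centre} adjacent to all copies of the vertices of $A$.

\begin{lemma}\label{l-flower}
Let $\cF$ be a hereditary class of finite level $m\ge1$. There are a connected graph $L$ containing $P_m$ and a nonempty set $A\subseteq V_L$ such that $\cF$ contains every disjoint union of $(L,A)$-flowers.
\end{lemma}

\begin{proof}
Choose $D$ such that no member of $\cF$ contains $P_D$. We use the following fact. For all $s$ and $p$, any sufficiently large family of disjoint vertex sets of size at most $s$ in a member of $\cF$ includes $p$ sets with no edges between them. To see this, number the sets and the vertices in each set. Colour a pair of sets by the ordered pair of positions of the ends of an edge between them, or by a special colour if there is no such edge. A monochromatic family of $2D$ sets in a nonspecial colour would give a $K_{D,D}$, and hence a $P_D$. The fact now follows from Ramsey's theorem.

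Fix $p$, and let $r$ be large in terms of $p$, $m$ and $D$. Let $C$ be a connected subgraph of some $H\in\cF$ with more than $1+r+\dots+r^D$ disjoint copies of $P_m$. Contract each copy to a marked node, and take a rooted spanning tree of the resulting graph. Its depth is less than $D$. So some node $\nu$ has more than $r$ children with a marked node in their subtrees. For each such child, take the tree path from the child to a marked node below or equal to it, and undo the contractions.

We obtain more than $r$ disjoint connected sets of size at most $mD$, each containing a $P_m$. The node $\nu$ represents at most $m$ vertices, so one of these has a neighbour in at least $r/m$ of the sets. By the fact and the pigeonhole principle, $H[V_C]$ has an induced $(L,A)$-flower with $p$ petals, for some $(L,A)$ such that $L$ contains $P_m$ and $|V_L|\le mD$.

Apply this to every member of an $(m,N)$-system with $N$ sufficiently large. Using the fact and the pigeonhole principle again, we find an induced disjoint union of $p$ flowers with $p$ petals each, all for the same pair $(L,A)$. There are finitely many possible pairs, so one of them occurs for infinitely many $p$. As $\cF$ is hereditary, the lemma follows.
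\end{proof}

Next we put Lemma~\ref{l-tails} in a more convenient form. A \emph{scheme} consists of the following data.
\begin{itemize}
\item A vertex set $W$ divided into \emph{sorts}. Each sort has a \emph{colour}, which its vertices inherit.
\item For each ordered pair of distinct colours $\gamma,\delta$, one of three options: $\gamma$ \emph{requires}, \emph{forbids} or \emph{allows} $\delta$.
\item A set of unordered pairs of sorts of different colours. Two vertices form a \emph{visible} pair if their sorts form a pair in this set.
\item A set of visible pairs of vertices, called \emph{links}.
\end{itemize}
A \emph{realization} of the scheme is a graph $F$ on $W$ with the following properties.
\begin{itemize}
\item[(R1)] Every vertex of colour $\gamma$ has a neighbour of each colour that $\gamma$ requires, and no neighbour of a colour that $\gamma$ forbids.
\item[(R2)] A visible pair is a link if and only if its distance in $F$ is at most $2$.
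\end{itemize}
Note that (R1) does not restrict edges between vertices of the same colour.

\begin{lemma}\label{l-scheme}
Given a scheme, one can construct in polynomial time data $B,\sigma,\Lambda$ for Lemma~\ref{l-tails} such that (F1) and (F2) are equivalent to (R1) and (R2). The set $K$ of hubs depends only on the colours, the sorts and the visible pairs of sorts, and its size is bounded in terms of the numbers of colours and sorts.
\end{lemma}

\begin{proof}
Create hubs $h_\gamma$ and $s_\gamma$ for each colour $\gamma$, both adjacent to all vertices of that colour. For each pair of distinct sorts $P,Q$ that is not visible, create a hub $s_{PQ}$ adjacent to all vertices of both sorts. Make all hubs $s_\gamma$ and $s_{PQ}$ pairwise adjacent. Finally, join $s_\gamma$ to $h_\delta$ whenever $\gamma$ allows $\delta$.

Now $\tau(u)\cap\tau(v)=\emptyset$ exactly for the visible pairs. So (F2) is (R2) if $\Lambda$ consists of the links of the scheme. The hubs far from a vertex $v$ of colour $\gamma$ are the $h_\delta$ such that $\gamma$ requires or forbids $\delta$. With $\sigma(v)=\{h_\delta\mid\gamma\text{ requires }\delta\}$, condition (F1) is (R1).
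\end{proof}

We reduce from two numerical problems, with all numbers in unary.

\problemdef{Multidimensional Relaxed Subset Sum}{vectors $z_1,\dots,z_n,t\in\mathbb Z_{\ge0}^d$ and an integer $\ell$.}{is there a set $I\subseteq[n]$ with $|I|\le\ell$ and $\sum_{i\in I}z_i\ge t$ in every coordinate?}

\problemdef{Numerical Matching with Target Sums}{positive integers $a_i,b_i,t_i$ for $i\in[n]$.}{are there permutations $\pi,\pi'$ of $[n]$ with $a_{\pi(i)}+b_{\pi'(i)}=t_i$ for all $i$?}

The first problem is \Wone-hard with parameter $d+\ell$~\cite{GKO21}, and the second is \NP-complete~\cite[SP17]{GJ79}. We need versions with an additive gap.

\begin{lemma}\label{l-gap}
Let $r\ge1$ be fixed.
\begin{itemize}
\item[(i)] The first problem remains \Wone-hard if, in every no-instance, even $\ell+r$ vectors do not suffice.
\item[(ii)] The second problem remains \NP-hard if, in every no-instance, each pair of permutations violates at least $r$ of the equations.
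\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $r+1$ copies of the instance on disjoint sets of coordinates, with budget $(r+1)\ell$. If the original is a no-instance, then reaching the target requires at least $(r+1)(\ell+1)$ vectors.

For (ii), let $Z$ exceed the sum of all input numbers, and take $r$ copies of the instance. In copy $j$, add $2^jZ$ to each $a_i$ and $b_i$, and add $2^{j+1}Z$ to each $t_i$. Since $2^{j'}+2^{j''}=2^{j+1}$ implies $j'=j''=j$, a satisfied equation uses three numbers of the same copy. If fewer than $r$ equations are violated, then all equations of some copy are satisfied, and the original instance has a solution. Yes-instances are preserved in both constructions.
\end{proof}

\subsection{The Reductions}\label{s-red}

We write $z^j$ for the $j$-th coordinate of a vector $z$. In the first reduction, deleting the centre of a star makes its leaves available as common neighbours for linked pairs.

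\begin{proof}[Proof of Theorem~\ref{t-finite}(i)]
The class $\cF$ contains all star forests: apply Lemma~\ref{l-flower} and keep one neighbour of the centre in each petal. Let $c$ be the constant of Lemma~\ref{l-structure} for level~$1$. Take an instance from Lemma~\ref{l-gap}(i) with $r=c$.

Our scheme has the colour $0$ and colours $j,j',j''$ for each $j\in[d]$, with one sort per colour. Colour $j$ requires $0$. Each of $j'$ and $j''$ requires $j$ and forbids all colours other than $j$ and itself. All remaining options are ``allows''. The visible pairs of sorts are $\{0,j\}$ and $\{j',j''\}$ for $j\in[d]$. This determines the set $K$ of Lemma~\ref{l-scheme}, whose size depends only on $d$. Put
\[k=|K|+\ell,\qquad s=k+2c,\qquad R=ns+1.\]
For each $i\in[n]$, create a vertex $x_i$ of colour $0$. For each $j\in[d]$, link it to $Rz_i^j$ new vertices of colour $j$, called \emph{leaves} of $x_i$. For each $j\in[d]$, also create $Rt^j$ disjoint linked pairs with colours $j'$ and $j''$, called \emph{requests}. There are no other links. Construct $G$ by Lemmas~\ref{l-scheme} and~\ref{l-tails}, with $s+1$ tails at every hub.

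Suppose that $I$ is a solution. Join every $x_i$ to its leaves. For each request with colours $j',j''$, choose a separate leaf of colour $j$ of some $x_i$ with $i\in I$, and join it to both vertices of the request. This is a realization. Deleting $K$ and the vertices $x_i$ with $i\in I$ from the corresponding root leaves a star forest, since each tail leaves a $P_3$. Hence $G$ has a root in $\cF+kv$.

Conversely, let $H=B^+\cup F$ be a root in $\cF+kv$. By Lemma~\ref{l-structure}, there is a set $S$ of at most $k+c$ vertices such that no component of $H-S$ has a matching of size $c+1$. It follows that $S$ contains every vertex $x$ for which $H-x$ has $s+1$ disjoint edges that each meet $N_H(x)$. The tails therefore give $K\subseteq S$, and the set $I=\{i\mid x_i\in S\}$ has size at most $\ell+c$.

Every leaf of $x_i$ has a neighbour of colour $0$, which is $x_i$ by (R2). The vertices of a request with colours $j',j''$ are nonadjacent in $F$, so they have a common neighbour in $F$, necessarily of colour $j$. Choose one and call it \emph{used}. By (R2), different requests use different leaves. Each used leaf is adjacent to a vertex of its request, and these edges are disjoint. Hence $x_i$ has at most $s$ used leaves if $i\notin I$. For every $j$ we obtain
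\[Rt^j\le R\sum_{i\in I}z_i^j+ns.\]
As $R>ns$, this gives $\sum_{i\in I}z_i\ge t$. By the gap condition, we started from a yes-instance. Since $k$ depends only on $d$ and $\ell$, this is a parameterized reduction.
\end{proof}

In the second reduction, every flower is assembled from three pieces. If their sizes do not match, two petals have to share a vertex. We arrange for this to create a longer path than the level permits.

\begin{proof}[Proof of Theorem~\ref{t-finite}(ii) and (iii)]
We first choose a pair $(L,A)$, a spanning tree $T$ of $L$, an edge $p_1p_2$ of $T$ and an integer $N\ge1$.
\begin{itemize}
\item For (ii), take $(L,A)$ from Lemma~\ref{l-flower}, and let $T$ contain a path $p_1p_2\dots p_m$. Choose $N$ such that no member of $\cF$ has an $(m+1,N)$-system.
\item For (iii), the graph given by Lemma~\ref{l-flower} is connected and has at least three vertices, so each of its vertices lies on a $P_3$. As $\cF$ is closed under subgraphs, we may assume that $L=T$ is a path $p_1p_2p_3$ or, after renaming, $p_2p_1p'$, and that $|A|=1$. We use the second naming, in which $p_1$ is the middle vertex, and put $N=1$.
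\end{itemize}
In both cases $\cF$ contains all disjoint unions of $(L,A)$-flowers. Fix $w\in A$. Let $(L_0,L_1)$ be the bipartition of $T$ with $w\in L_1$.

\step{The construction.} Take an instance of {\sc Numerical Matching with Target Sums}, and let $R$ exceed all its numbers. Replace the numbers by positive vectors with $2N$ coordinates:
\[(\mathbf a_i^j,\mathbf b_i^j,\mathbf t_i^j)=\begin{cases}(a_i,\,b_i,\,t_i)&\text{if }j\le N,\\ (R-a_i,\,R-b_i,\,2R-t_i)&\text{if }j>N.\end{cases}\]
A satisfied equation becomes an equation of vectors. For a violated equation, the left side is greater in $N$ coordinates and smaller in the other $N$.

Let $\Phi$ be the $(L,A)$-flower with $2N$ petals. Its vertices are the centre $0$ and the pairs $(j,u)$ with $j\in[2N]$ and $u\in V_L$. They are the colours of our scheme. Each colour requires its neighbours in $\Phi$ and forbids all other colours distinct from itself. For a positive vector $\mathbf z$, let $\Phi(\mathbf z)$ be the coloured flower that has a centre of colour $0$ and $\mathbf z^j$ copies of the $j$-th petal of $\Phi$ for every $j$. The set $W$ is the disjoint union of the following \emph{pieces}, for $i\in[n]$:
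\begin{itemize}
\item a \emph{bin}, consisting of the centre and all copies of vertices of $L_0$ in $\Phi(\mathbf t_i)$;
\item an \emph{item of the first kind}, consisting of all copies of vertices of $L_1$ in $\Phi(\mathbf a_i)$;
\item an \emph{item of the second kind}, consisting of all copies of vertices of $L_1$ in $\Phi(\mathbf b_i)$.
\end{itemize}
A vertex of an item is \emph{high} if its colour is adjacent to $0$ in $\Phi$. Two vertices of different colours form a visible pair if both lie in bins or both lie in items, except when they are high vertices of items of different kinds. This needs at most two sorts per colour. Two vertices of different colours are linked if they lie in the same piece and are within distance $2$ in the flower that defines this piece.

Construct $G$ by Lemmas~\ref{l-scheme} and~\ref{l-tails}, with two tails at every hub. There are $7|K|$ hubs and tail vertices in total. This number is bounded in terms of $|V_L|$ and $N$, and hence by an absolute constant $k_0$ in case (iii).

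\claim{1}{If the instance has a solution, then $G$ has a root in $\cF+7|K|v$.}

\noindent
If $\mathbf a+\mathbf b=\mathbf t$, then $\Phi(\mathbf t)$ is obtained from $\Phi(\mathbf a)$ and $\Phi(\mathbf b)$ by identifying their centres. We can thus place a copy of $\Phi(\mathbf t)$ on the union of the corresponding bin and two items, preserving distances within each piece. Let $F$ be the disjoint union of the $n$ flowers given by the solution. Condition (R1) holds, and (R2) holds within each piece. A visible pair from different pieces of one flower consists of vertices in different petals, not both adjacent to the centre, so its distance is at least $3$. Hence $F$ is a realization. As $F\in\cF$, Claim~1 follows.

\medskip
From now on, let $F$ be an arbitrary realization. Neighbours and distances refer to $F$.

\claim{2}{The set $W$ has a partition $C_1,\dots,C_n$ in which $C_i$ consists of the $i$-th bin and one item of each kind. Every edge between a high vertex and a vertex of a bin lies within some $C_i$.}

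\noindent
Let $v$ be high. It has a neighbour of colour $0$. Since every vertex of $L_1$ has a neighbour in $T$, it also has a neighbour $z$ of nonzero colour in a bin. By (R2), every such $z$ is linked to every centre adjacent to $v$. So $v$ is adjacent to exactly one centre $x(v)$, and all its neighbours in bins lie in the bin of $x(v)$.

Let $v,v'$ be high vertices of one item whose colours lie in different petals of $\Phi$. They are linked and nonadjacent, so they have a common neighbour. Its colour is equal or adjacent to each of their colours, and is therefore $0$. Hence $x(v)=x(v')$. Each item has high vertices for all $2N\ge2$ petals of $\Phi$, so $x(v)$ is the same for all high vertices of the item. Assign the item to the bin of this centre.

If two items of the same kind were assigned to one bin, then two of their high vertices would form a visible pair at distance at most $2$ that is not a link. So each of the $n$ bins receives exactly one item of each kind. This proves Claim~2.

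\medskip
Let $\widehat T$ be the spanning tree of $\Phi$ formed by the copies of $T$ and the edges between $0$ and the vertices $(j,w)$. We root it at $0$. Along $\widehat T$, the colours used in bins alternate with those used in items.

\claim{3}{Every edge of $F$ whose ends have colours adjacent in $\widehat T$ lies within some $C_i$. Consequently, every $F[C_i]$ is connected.}

\noindent
Let $vv'$ be an edge such that the colour of $v'$ is the parent of the colour of $v$. We use induction on the depth of the colour of $v$. If $v$ is high, which includes depth~$1$, then Claim~2 applies. Otherwise $v'$ has, by (R1), a neighbour $v''$ whose colour is the parent of that of $v'$. By induction, $v'$ and $v''$ lie in the same $C_i$. The vertices $v$ and $v''$ have different colours and lie both in bins or both in items. As $v$ is not high, they form a visible pair. By (R2) they are linked, and so they lie in the same piece. This proves the first statement. Following parent colours now leads from any vertex of $C_i$ to its centre without leaving $C_i$. This proves Claim~3.

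\medskip
The partition in Claim~2 defines permutations $\pi,\pi'$ for the numerical instance.

\claim{4}{If the $i$-th equation is violated, then there are $N$ values of $j$ for which some vertex of colour $(j,p_1)$ in $C_i$ has two neighbours of colour $(j,p_2)$ in $C_i$.}

\noindent
Exactly one of $p_1,p_2$ lies in $L_0$. So the numbers of vertices of colours $(j,p_1)$ and $(j,p_2)$ in $C_i$ are $\mathbf t_i^j$ and $\mathbf a_{\pi(i)}^j+\mathbf b_{\pi'(i)}^j$, in an order that does not depend on $j$. For $N$ values of $j$, colour $(j,p_2)$ is thus more frequent in $C_i$ than colour $(j,p_1)$. By (R1) and Claim~3, every vertex of colour $(j,p_2)$ in $C_i$ has a neighbour of colour $(j,p_1)$ in $C_i$. The pigeonhole principle gives Claim~4.

\step{Proof of (ii).} Fix $k\ge7|K|$, and take the numerical instance from Lemma~\ref{l-gap}(ii) with $r=k+N$. For a yes-instance, $G$ has a root in $\cF+kv$ by Claim~1. Consider a no-instance and any root $B^+\cup F$. At least $k+N$ equations are violated.

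Let the $i$-th equation be one of them, and let $j$ be as in Claim~4. Then $F[C_i]$ has a path $v_2'v_1v_2$ with colours $(j,p_2),(j,p_1),(j,p_2)$. By (R1) and Claim~3, it extends within $C_i$ to a path $v_2'v_1v_2\dots v_m$ in which $v_h$ has colour $(j,p_h)$. This path has $m+1$ vertices. Different values of $j$ use different colours, so the connected graph $F[C_i]$ contains $N$ disjoint copies of $P_{m+1}$. After the deletion of any $k$ vertices, at least $N$ of these sets $C_i$ are untouched, and they give an $(m+1,N)$-system. Hence the root is not in $\cF+kv$.

\step{Proof of (iii).} By Claim~1, a yes-instance gives a root in $\cF+k_0v$. Suppose that $G$ has any root, and let $F$ be the corresponding realization. If an equation is violated, then by Claim~4 some vertex of colour $(j,p_1)$ has two neighbours $y,y'$ of colour $(j,p_2)$. It also has a neighbour $z$ of colour $(j,p')$.

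The vertices $p_2$ and $p'$ lie on the same side of the bipartition of $T$, and at most one of them is in $A$. Hence $zy$ and $zy'$ are visible pairs, and both are links by (R2). But in the flower defining the piece of $z$, the only vertex of colour $(j,p_2)$ within distance $2$ of $z$ is the one in the petal of $z$, again because $|A|=1$. This is a contradiction. So no equation is violated, and the numerical instance is a yes-instance.
\end{proof}

\section{Conclusions}

We have shown that the level of a sparse hereditary class $\cF$ determines the complexity of finding square roots close to $\cF$. Apart from the W[1]-hardness at level~$1$, the outcome can be summarized as follows, assuming ${\sf P}\ne\NP$. The problem is polynomial-time solvable for all $k$ exactly when the members of $\cF$ break into components of bounded vertex cover number after a bounded number of vertex deletions.

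The additional vertices are what makes such a classification possible, and our theorems do not settle individual classes such as the planar graphs. For $k=0$ the problem can even be undecidable: take the linear forests together with the cycles whose lengths lie in an undecidable set.

We note two further consequences. First, the sparsity assumption in Theorem~\ref{t-main} cannot be dropped. Cluster graphs, that is, disjoint unions of cliques, have infinite level. Yet for $k\ge1$ the graphs within $k$ vertex deletions of a cluster graph are $k$-tame, have bounded clique-width and form an MSO-definable class. By Lemma~\ref{l-search}(i), their squares can be recognized in polynomial time for every fixed $k$. This partly answers the question of~\cite{GLP} on cluster graphs. Second, {\sc Square Root} is \NP-complete on graphs of bounded clique-width. Indeed, the yes-instances produced in Theorem~\ref{t-paths} have bounded clique-width, and any instance rejected by the algorithm of~\cite{OS06} can be replaced by a fixed graph without a root.

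Two questions remain. Can the algorithm of Theorem~\ref{t-promise}(i) be made fixed-parameter tractable in $k$? And what is the smallest number that can replace five in Theorem~\ref{t-paths}?

\end{document}
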